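# Estimated transversality in jet bundles without a Sard lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Auroux's theorem on estimated transversality to quasi-stratifications of jet bundles. One Lie bracket computation shows that the jets almost tangent to a stratum form a small set. One random perturbation then avoids this set over the whole manifold. The proof uses no quantitative Sard theorem, polynomial approximation, algebraic geometry or Darboux charts, and it does not use Donaldson's globalization iteration.

## 1. Introduction

### Previous work

Donaldson [D1] constructed asymptotically holomorphic sections of very positive line bundles that are uniformly transverse to zero. After extensions in [A0] and [D2], Auroux [A1, Theorem 1.1] proved the general statement: jets of any order can be made uniformly transverse to any asymptotically holomorphic finite Whitney quasi-stratification. His proof relies on two substantial results.

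- **Donaldson's quantitative Sard theorem** [D2]. It is proved by polynomial approximation and Yomdin's method for bounding the complexity of real algebraic sets.
- **Donaldson's globalization iteration** [D1]. It perturbs successively on the colour classes of a net, and needs the nearly linear estimate $\delta/\log^\nu(1/\delta)$ from the local theorem.

Martínez Torres [MT] gives a detailed treatment and extension in this framework.

The simplest variant I know is Auroux's [A2]. By allowing affine perturbations, it replaces real algebraic geometry with degree and volume bounds for complex hypersurfaces. It keeps the polynomial approximation and the iteration, and is carried out for zero sets and Lefschetz pencils. For a general stratum, such as $\{u=\partial_1u=0\}$, the values and derivatives of the defining equations cannot be perturbed independently. The corresponding reduction at the end of [A1, §4] is claimed only for "a large number of examples". The recent direct proof for curves in [HX] also uses polynomial approximation and a colour iteration.

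### What is new

We prove Auroux's Theorem 1.1 in full, replacing both results above by elementary arguments.

1. **Lemma 1** bounds the size of the set of $(r+1)$-jets almost tangent to an arbitrary submanifold of the $r$-jet space. Its proof uses Taylor's formula and linear algebra.
2. **Proposition 3** avoids such a set everywhere at once. Any power saving in Lemma 1 suffices. The tool is the Lovász local lemma, whose short proof is included.

We also construct the peak sections directly. No result of [A0, A1, A2, D1, D2] is used. The one-parameter variant [A1, Theorem 3.2] is not treated here.

Several ideas are borrowed. Peak sections are Donaldson's, and the induction on strata is Auroux's. Treating transversality as avoidance in the next jet space was suggested by Gromov [Gr, p. 33]. Bernard and Mandorino [BM] proved the qualitative codimension statement this requires for analytic and for non-degenerate submanifolds, and conjectured it in general. Lemma 1 is a quantitative substitute for that statement. Bounding tangency sets by brackets is familiar in sub-Riemannian geometry [BPR]. The local lemma [EL] has been used for other geometric constructions, for example in [Gu] and [NN].

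## 2. The theorem

Let $(X,J)$ be a compact almost-complex manifold of real dimension $d=2n$, possibly with boundary, with a compatible metric $g$. Let $E_k$ be Hermitian bundles of rank $m$ with unitary connections $\nabla$ of curvature $F$, and let $c_k\to\infty$.

Norms and distances refer to $g_k=c_kg$, and we put $\varepsilon=c_k^{-1/2}$. We often omit the index $k$. Constants, including those in $O(\cdot)$, never depend on $k$ or on the point of $X$. The tensor $\nabla J$ and the Riemann curvature are $O(\varepsilon)$, as are all their derivatives.

### Bundles and sections

We assume that $(E_k)$ is *asymptotically very ample* and *locally splittable* [A1, Definition 2.3]. In the metric $g_k$ this gives the following.

**(E1)** $\langle iF(\xi,J\xi)e,e\rangle\ge|\xi|^2|e|^2$ and $F=O(1)$. The tensors $F^{0,2}$ and $\nabla^jF$ for $j\ge1$ are $O(\varepsilon)$. By unitarity, so is $F^{2,0}$.

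**(E2)** On a ball of fixed $g$-radius about any point, $E=L_1\oplus\dots\oplus L_m$, and unit vectors in the lines $L_i$ have determinant bounded below. There $\nabla=\nabla'+\alpha$, where $\nabla'$ preserves each $L_i$ and $\nabla^j\alpha=O(\varepsilon)$ for $j\ge0$.

Sections $s_k$ are *asymptotically holomorphic* (AH) with constants $(C_j)$ if $|\nabla^js_k|\le C_j$ and $|\nabla^j\bar\partial s_k|\le C_j\varepsilon$ for all $j\ge0$.

### Jets

Let
$$\mathcal J^r=\bigoplus_{j=0}^r\operatorname{Sym}^j(T^*X^{1,0})\otimes E,\qquad j^rs=(s,\partial s,(\partial\partial s)_{\rm sym},\dots).$$
The induced metric and connection split $T\mathcal J^r$ into horizontal and vertical parts and make the total space Riemannian. Let $N$ be the real rank of $\mathcal J^{r+1}$.

For $y=(y_0,\dots,y_{r+1})\in\mathcal J^{r+1}$, write $\underline y$ for its image in $\mathcal J^r$. Define two real-linear maps $TX\to\mathcal J^r$ by
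$$
\begin{aligned}
(A^0_y\xi)_j(u,\dots,u)&=y_{j+1}(\xi^{1,0},u,\dots,u),\\
(A^1_y\xi)_j(u,\dots,u)&=y_{j+1}(\xi^{1,0},u,\dots,u)+jF(\xi^{0,1},u)\,y_{j-1}(u,\dots,u),
\end{aligned}
$$
where $u$ has type $(1,0)$. Their graphs are $d$-planes $\Pi^0(y),\Pi^1(y)\subset T_{\underline y}\mathcal J^r$.

The first is the formal derivative of [A1, §3.2]. The second approximates the actual derivative: for AH sections,
$$\nabla(j^rs)=A^1_{j^{r+1}s}+O(\varepsilon).\tag{1}$$
Indeed, by the Ricci identity, exchanging adjacent arguments $a,b$ of $\nabla^{j+1}s$ changes it by $F(a,b)\nabla^{j-1}s+O(\varepsilon)$. So arguments of type $(1,0)$ commute up to $O(\varepsilon)$. Moving $\xi^{0,1}$ to the innermost position produces the $j$ curvature terms and leaves a term of size $O(\varepsilon)$.

### Strata

For subspaces $\Pi,T$ of a Euclidean space, with $T$ proper, put
$$\angle(\Pi,T)=\min\{\,\|\theta|_\Pi\|:\theta\text{ is a unit covector vanishing on }T\,\}.$$
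This is the sine of the minimum angle of [A1].

The strata are embedded submanifolds $S^1,\dots,S^\ell\subset\mathcal J^r$ of positive codimension. They depend on $k$ and may be empty, but $\ell$ is fixed. The sets $\partial S^a=\overline{S^a}\setminus S^a$ are closed. For $\underline y\in S^a$, put
$$\angle_a(y)=\min_{\Pi\in\{\Pi^0,\Pi^1\}}\angle\big(\Pi(y),T_{\underline y}S^a\big).$$

We use the following properties, for large $k$.

**(S1)** For all $R,\kappa>0$ there are $C,\rho>0$ with this property. If $q\in S^a$, $|q|\le R$ and $\operatorname{dist}(q,\partial S^a)>\kappa$, then $S^a\cap B(q,\rho)$ is the zero set of a map $f:B(q,\rho)\to\mathbb C^p$ such that:

- $\|f\|_{C^2}\le C$;
- $df$ has everywhere a right inverse of norm at most $C$;
- the restriction of $f$ to each fibre satisfies $|\bar\partial f|\le C\varepsilon$.

**(S2)** In that situation, suppose $S^a\subset\partial S^b$ and $q'\in S^b\cap B(q,\rho)$. Then each unit vector in $\ker df_{q'}$ is within $C\operatorname{dist}(q',S^a)$ of $T_{q'}S^b$.

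**(S3)** Each $q\in\partial S^b$ lies in some $S^a$ with $a<b$ such that either $S^a\subset\partial S^b$, or $\angle_a(y)=0$ for every $y$ above $q$.

*Every asymptotically holomorphic finite Whitney quasi-stratification in the sense of [A1] has these properties*, once its strata are numbered compatibly with their order. Property (S2) is condition (5) of Definition 3.2 there. Property (S3) follows from the boundary axiom for quasi-stratifications, because the condition $q\notin\Theta_{S^a}$ in that axiom says that no $\Pi^0(y)$ above $q$ is transverse to $S^a$. We check (S1) at the end of §4.

We call $j^r\sigma$ *$\eta$-transverse* to the strata if the following holds. Whenever $q\in S^a$ is joined to $j^r\sigma(x)$ by a path of length less than $\eta$, the tangent plane to the graph of $j^r\sigma$ at $x$ and the parallel translate of $T_qS^a$ satisfy $\angle>\eta$. Taking normal geodesics as the paths gives the condition of [A1, Definition 3.3].

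**Theorem** (Auroux). *Assume (E1), (E2) and (S1)–(S3). Fix $\delta>0$ and constants $(C_j)$. There are $K$ and $\eta>0$ such that, for any AH sections $s_k$ with these constants, there are AH sections $\sigma_k$ satisfying, for all $k\ge K$:*

1. *$|\sigma_k-s_k|_{C^{r+1},g_k}<\delta$;*
2. *$j^r\sigma_k$ is $\eta$-transverse to the strata.*

*Remark.* By (1), $j^rs$ need not be AH for the induced connection. The earlier approach therefore requires a modified connection on $\mathcal J^r$; see [A2, Remark 2] and [MT, §5]. Our proof does not need $j^rs$ to be AH.

## 3. Almost tangent jets are rare

This section takes place in Euclidean space. Let $V_0,\dots,V_{r+1}$ be Euclidean spaces of total dimension $N$. Write
$$u=(z,v)=(z,v_0,\dots,v_{r+1})\in\mathbb R^d\times V_0\times\dots\times V_{r+1}.$$
Let $U$ be a convex set with nonempty interior, contained in a ball of radius $C_0$. Suppose we are given the following.

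**(a)** A map $f:U\to\mathbb R^p$, independent of $v_{r+1}$. Both $f$ and $\partial_vf$ have $C^2$ norm at most $C_0$, and $df$ has everywhere a right inverse of norm at most $C_0$.

**(b)** Vector fields $D_\xi=(\xi,D^0_\xi,\dots,D^r_\xi,0)$ on $U$, linear in $\xi\in\mathbb R^d$, where $D_\xi^j$ depends only on $z,v_0,\dots,v_{j+1}$. For $|\xi|=1$ we have $\|D_\xi\|_{C^2}\le C_0$, and $\partial D^j_\xi/\partial v_{j+1}:V_{j+1}\to V_j$ has everywhere a right inverse of norm at most $C_0$.

The model for $D_\xi$ is the total derivative on a jet space.

**Lemma 1.** *There are $C,\omega>0$, depending only on $C_0$, $r$ and the dimensions, such that for $0<\eta<1/C$ the set*
$$Z=\{u\in U:\ |f(u)|\le\eta,\text{ and for some unit }\lambda\in\mathbb R^p,\ |\lambda\cdot D_\xi f(u)|\le\eta|\xi|\text{ for all }\xi\}$$
*is covered by finitely many balls of radii $\rho_i\ge\eta$ with $\sum\rho_i^N\le C\eta^\omega$.*

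The idea is to cut $Z$ into pieces, each close to a Lipschitz graph of codimension $d+1$. The required independent equations come from the bracket of $\partial/\partial v_{l+1}$ with $D_\xi$, which detects the derivative of $\lambda\cdot f$ in $v_l$.

*Proof.* Put $M=d+N$, $A=2M+M^2$ and $Q=4A+3N+1$. Let $\omega=Q^{-r-1}$, $t_0=\eta^\omega$ and $t_{j+1}=t_j^Q$, so that $t_{r+1}=\eta$. Throughout, $\eta$ is small, and hence so is every $t_j$.

**Step 1: choosing an order.** For each $u\in Z$ choose $\lambda$ as in the definition. Let $\theta=\lambda\cdot df_u$, and let $\theta_j$ be its restriction to $V_j$. Since $|\theta|\ge1/C_0$ and $|\theta(D_\xi)|\le\eta|\xi|$, some $|\theta_j|$ is at least $1/C$. So there is a largest $l$ with $|\theta_l|\ge t_l$, and $l\le r$ because $\theta_{r+1}=0$.

It suffices to cover the set $Z_l$ of points with a given $l$. Write $t=t_l$. On $Z_l$,
$$|\theta_l|\ge t,\qquad|\theta_j|\le t^Q\ \ (j>l),\qquad\eta\le t^Q.$$
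For $e=(\xi,w)\in\mathbb R^d\times V_{l+1}$, define the vector field
$$X_e=t^2(\xi,D^0_\xi,\dots,D^l_\xi,0,\dots,0)+w.$$
Then $t^2|e|\le|X_e|\le C|e|$, and at each $u\in Z_l$,
$$|\lambda\cdot X_ef(u)|\le Ct^Q|e|.\tag{2}$$

**Step 2: the bracket.** Fix $u\in Z_l$, and put $\beta(e,e')=\lambda\cdot X_eX_{e'}f(u)$. Define $G:\mathbb R^d\to V_{l+1}$ by $\langle w,G\xi\rangle=\theta_l(\partial_wD^l_\xi(u))$. By (b), $|G\xi|\ge t|\xi|/C_0$, and
$$\beta(e,e')-\beta(e',e)=\theta([X_e,X_{e'}])=t^2\big(\langle w,G\xi'\rangle-\langle w',G\xi\rangle\big)+O(t^4|e||e'|).$$
On the $2d$-dimensional space $\mathcal E=\mathbb R^d\times G(\mathbb R^d)$, the form in parentheses has all singular values at least $t/C_0$. So, with $c=1/(6C_0)$, there is an operator $\Omega$ on $\mathcal E$ such that
$$\beta(e,e')-\beta(e',e)=\langle\Omega e,e'\rangle,\qquad|\Omega e|\ge3ct^3|e|.\tag{3}$$

**Step 3: finding $d+1$ directions.** Let $W=\{e\in\mathcal E:X_ef(u)\in\mathbb R\lambda\}$. Then $\dim W\ge2d-p+1$, and by (2),
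$$|X_ef(u)|\le Ct^Q|e|\qquad(e\in W).\tag{4}$$
Use the singular value decomposition of $\beta|_{W\times W}$ to split $W=W_0\oplus W_1$, so that the functional $\beta(e,\cdot)|_W$ has norm at least $ct^3|e|$ for $e\in W_0$ and at most $ct^3|e|$ for $e\in W_1$.

We claim that $\dim W_1\le d$. Otherwise there is $e\ne0$ with both $e$ and $\Omega e$ in $W_1$. Taking $e'=\Omega e$ in (3) then gives $|\Omega e|\le2ct^3|e|$, a contradiction.

Thus $\dim W_0\ge d+1-p$. The sum
$$P=(\ker df_u)^\perp+\{X_e(u):e\in W_0\}$$
is direct, by (a), (4) and $|X_e|\ge t^2|e|$. Hence $\dim P\ge d+1$. The orthogonal projection $\pi_u$ onto $P^\perp$ therefore has rank at most $N-1$.

**Step 4: the graph property.** Let $u'=u+Y\in Z_l$ have multiplier $\lambda'$, and suppose that $|Y|\le t^4$ and $|\lambda'-\lambda|\le t^4$. We claim that
$$|Y|\le Ct^{-3}\big(|\pi_uY|+t^Q\big).\tag{5}$$
Write $Y=\nu+X_e(u)+\pi_uY$ with $\nu\perp\ker df_u$ and $e\in W_0$, and put
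$$\Delta=|\pi_uY|+t^Q+t^4(|Y|+|e|).$$
Taylor's formula gives $|df_uY|\le2\eta+C|Y|^2$. With (a) and (4), this yields $|\nu|\le C\Delta$. The $z$-component of $X_e$ has norm at most $t^2|e|$, so also $t^2|Y_z|\le C\Delta$.

If $e\neq0$, choose a unit vector $e'=(\xi',w')\in W$ with $\beta(e,e')\ge ct^3|e|$, and let $h=X_{e'}f$. Then $h=\partial_{w'}f+t^2h_1$. By (a) and (b), $\partial_{w'}f$ is bounded in $C^2$, while $h_1$ and $\partial_vh_1$ are bounded in $C^1$. Therefore
$$|h(u')-h(u)-dh_uY|\le C(|Y|^2+t^2|Y_z|)\le C\Delta.$$
By (2) at $u'$ and (4) at $u$, we have $|\lambda'\cdot(h(u')-h(u))|\le Ct^Q$. Replacing $\lambda'$ by $\lambda$ costs at most $Ct^4|Y|$. Hence $|\lambda\cdot dh_uY|\le C\Delta$. On the other hand,
$$\lambda\cdot dh_uY=\beta(e,e')+O(|\nu|+|\pi_uY|).$$
It follows that $t^3|e|\le C\Delta$, which also holds if $e=0$.

Thus $|Y|+|e|\le Ct^{-3}\Delta$. The last term of $\Delta$ contributes $Ct(|Y|+|e|)$, which is absorbed on the left. This proves (5).

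**Step 5: counting.** The triples $(u,\lambda,\pi_u)$ lie in a bounded subset of $\mathbb R^A$. Cut $Z_l$ into at most $Ct^{-4A}$ pieces, on each of which the triple varies by at most $t^4$. In each piece fix one of the projections, say $\pi$. Then (5) holds with $\pi$ in place of $\pi_u$ for any two points of the piece, since the extra error $Ct|Y|$ is again absorbed.

The image of the piece under $\pi$ is covered by $Ct^{-Q(N-1)}$ sets of diameter $t^Q$. By (5), the piece is covered by the same number of balls of radius $Ct^{Q-3}\ge\eta$. Summing over the pieces,
$$\sum\rho_i^N\le Ct^{-4A-Q(N-1)+(Q-3)N}=Ct\le C\eta^\omega.\qquad\blacksquare$$

## 4. Peak sections and coordinates

**Lemma 2.** *There is $\rho_0\in(0,1)$ such that, for large $k$ and each $x\in X$, there are sections $\tau_{x,I}$ of $E$, $1\le I\le N/2$, with the following properties.*

1. *$|\nabla^j\tau_{x,I}|+\varepsilon^{-1}|\nabla^j\bar\partial\tau_{x,I}|=O(e^{-\operatorname{dist}(x,\cdot)})$ for each $j\ge0$.*
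2. *For $x'\in B(x,3\rho_0)$, the map $w\mapsto\sum_Iw_I\,j^{r+1}\tau_{x,I}(x')$ is an isomorphism $\mathbb C^{N/2}\to\mathcal J^{r+1}_{x'}$ with uniformly bounded inverse.*

*Proof.* Take a chart from a fixed finite atlas. Make it centred, complex linear and isometric at $x$ by an affine change, and rescale by $\varepsilon^{-1}$. This gives coordinates $z\in\mathbb C^n$ on a ball $|z|<c/\varepsilon$, or on its intersection with a half-space. Take $c$ small enough that (E2) applies there.

In these coordinates $g_k$ is comparable to the Euclidean metric, and the coefficients of $g_k$ and $J$ have all derivatives of positive order $O(\varepsilon)$. Write $O^*(\varepsilon)$ for a quantity which, together with each of its derivatives, is bounded by $\varepsilon$ times a polynomial in $|z|$. Then $\bar\partial z_j=O^*(\varepsilon)$.

Extend a unit vector in $(L_i)_x$ to a section $e_i$ by $\nabla'$-parallel transport along rays. It is bounded, since $\alpha=O(\varepsilon)$ and the rays have length $O(1/\varepsilon)$.

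The curvature of $\nabla'$ differs from $F$ by $O(\varepsilon)$, with all derivatives. Let $F_i$ be its value on $L_i$, and let $\partial_0,\bar\partial_0$ be the standard operators of $\mathbb C^n$. By (E1),
$$F_i=2\partial_0\bar\partial_0H_i+O^*(\varepsilon)$$
for a Hermitian form $H_i$ with $|z|^2/4\le H_i(z)\le C|z|^2$. The connection form of $\nabla'$ in the radial frame $e_i$ is therefore
$$\int_0^1 t\,\iota_zF_i(tz)\,dt=\bar\partial_0H_i-\partial_0H_i+O^*(\varepsilon).$$
Consequently
$$\nabla(e^{-H_i}e_i)=e^{-H_i}\big(-2\partial_0H_i\otimes e_i+O^*(\varepsilon)\big),$$
and the $(0,1)$-part of this is $e^{-H_i}O^*(\varepsilon)$.

Fix a cutoff $\chi$ supported in $\{|z|<c\}$ and equal to $1$ near $0$. Set
$$\tau_{x,I}=\chi(\varepsilon z)\,z^\mu e^{-H_i}e_i,\qquad I=(\mu,i),\quad|\mu|\le r+1.$$
The differential of $\chi(\varepsilon z)$ is $O^*(\varepsilon)$, and the Gaussian dominates every polynomial factor. This proves property 1.

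At $x$, the jet of $\tau_{x,(\mu,i)}$ vanishes in orders below $|\mu|$. In order $|\mu|$ it is a fixed nonzero multiple of $(dz)^\mu\otimes e_i$. By (E2) and triangularity, property 2 holds at $x$. By the derivative bounds, it holds on a ball of fixed radius. $\blacksquare$

**Coordinates on the jet bundles.** After decreasing $\rho_0$, the AH sections $(\partial z)^\mu\otimes\tau_{x,(0,i)}$ with $|\mu|=j$ form a uniformly nondegenerate frame of the $j$-th summand of $\mathcal J^{r+1}$ over $B(x,3\rho_0)$. This gives coordinates $(z,v_0,\dots,v_{r+1})$.

On bounded sets, the metric of the total space is comparable to the Euclidean one and has bounded derivatives. So identifying tangent spaces by coordinates, or by parallel transport along a short path, gives the same result up to $O(\text{length})$.

In these coordinates, each of $\Pi^0(y)$ and $\Pi^1(y)$ consists of the vectors $(\xi,D^0_\xi,\dots,D_\xi^r)$, where
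$$D^j_\xi=\iota_{\xi^{1,0}}v_{j+1}+(\text{terms linear in }v_{j-1},v_j).$$
The coefficients depend on $z$ and have bounded derivatives. Contraction with a nonzero vector maps $\operatorname{Sym}^{j+1}$ onto $\operatorname{Sym}^j$, uniformly for unit vectors. Hence *both plane fields satisfy hypothesis (b) of §3*, uniformly on bounded sets.

**Verification of (S1).** Call a function or section $C^2$-AH if it is bounded in $C^2$ and its $\bar\partial$ is $O(\varepsilon)$ in $C^1$. Conditions (1)–(4) of [A1, Definition 3.2] provide local equations $f$ with $|df_1\wedge\dots\wedge df_p|$ bounded below and with $C^2$-AH restrictions to the fibres. They also require $f\circ s$ and $df_s(\vartheta)$ to be $C^2$-AH for all $C^2$-AH local sections $s,\vartheta$ of $\mathcal J^r$.

Take $s$ and $\vartheta$ to be constant linear combinations of the frame above. These conditions then bound all derivatives of $f$ of order at most two in $(z,v)$, and show that $df$ is complex linear up to $O(\varepsilon)$. For large $k$, the lower bound on the wedge product therefore gives a bounded right inverse. This proves (S1).

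The same check works for the modified connection mentioned in §2, using the AH frame $j^r\tau_{x,(\mu,i)}$ with $|\mu|\le r$.

## 5. Avoiding a small set

Fix a maximal $\rho_0$-separated set $\Lambda\subset(X,g_k)$. The balls $B(x,\rho_0)$ with $x\in\Lambda$ cover $X$. By comparing volumes, a ball of radius $L\ge1$ contains at most $CL^d$ points of $\Lambda$.

A *$\gamma$-perturbation* of $s$ is a section
$$\sigma=s+\sum_{x\in\Lambda}\sum_Iw_{x,I}\,\tau_{x,I},\qquad w_x\in\mathbb C^{N/2},\quad|w_x|\le\gamma.$$
By Lemma 2, $\sigma-s$ is AH with constants $O(\gamma)$.

Let $Z_k(\eta)\subset\{y\in\mathcal J^{r+1}:|y|\le R\}$ be a family of sets. Call it *small* if there are $C,\omega>0$ with the following property. For each sufficiently small $\eta$, all $k\ge K(\eta)$ and all $x\in\Lambda$, the part $Z^x$ of $Z_k(\eta)$ above $B(x,\rho_0)$ is covered by balls of radii $\rho_i\ge\eta$ with $\sum\rho_i^N\le C\eta^\omega$.

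**Proposition 3.** *Let $Z_k(\eta)$ be small, let $s_k$ be AH, and let $\gamma>0$. Then there is $\eta>0$ such that, for all large $k$, some $\gamma$-perturbation $\sigma_k$ of $s_k$ satisfies*
$$\operatorname{dist}\big(j^{r+1}\sigma_k(X),\,Z_k(\eta)\big)\ge\eta.$$

*Proof.* Choose the $w_x$ independently and uniformly in the ball of radius $\gamma$. In this proof constants may depend on $\gamma$, but not on $\eta$.

Put $L=(\log\eta)^2$. Let $\sigma^x$ be obtained from $\sigma$ by dropping the peak sections centred more than $L$ away from $x$. For small $\eta$, on $B(x,2\rho_0)$ we have
$$|j^{r+1}\sigma-j^{r+1}\sigma^x|\le Ce^{-L/2}\le\eta.$$
Let $\mathcal B_x$ be the event that the graph of $j^{r+1}\sigma^x$ is at distance less than $2\eta$ from $Z^x$. It suffices to avoid all the events $\mathcal B_x$.

Cover $Z^x$ by balls $B(y_i,\rho_i)$ as in the definition. After doubling the radii, we may assume $y_i\in Z^x$. Let $x_i$ be the base point of $y_i$. The section $j^{r+1}\sigma^x$ is uniformly Lipschitz and $\rho_i\ge\eta$, so $\mathcal B_x$ implies
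$$|j^{r+1}\sigma^x(x_i)-y_i|\le C\rho_i$$
for some $i$. Condition on all coefficients except $w_x$. By property 2 of Lemma 2, this inequality has probability at most $C\rho_i^N$. Hence
$$\Pr(\mathcal B_x)\le P:=C\eta^\omega.$$

The event $\mathcal B_x$ is independent of the family of all $\mathcal B_{x'}$ with $\operatorname{dist}(x,x')>2L$. This family omits at most $D:=CL^d$ events. Fix $\eta$ so small that $4PD\le1$, and take $k\ge K(\eta)$.

It remains to run the usual proof of the local lemma. We show by induction on $|T|$ that, conditional on avoiding the events indexed by $T\subset\Lambda$, each $\mathcal B_x$ has probability at most $2P\le\frac12$. By the inductive hypothesis, the conditioning event has positive probability.

First condition only on avoiding those events of $T$ centred farther than $2L$ from $x$. Then $\mathcal B_x$ still has probability at most $P$. By induction, the remaining events of $T$ are all avoided with conditional probability at least $1-2PD\ge\frac12$. Conditioning on this as well at most doubles the probability of $\mathcal B_x$, which completes the induction.

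So all the events are avoided with probability at least $2^{-|\Lambda|}>0$. $\blacksquare$

## 6. Proof of the theorem

Choose $\gamma_0$ so that $\gamma_0$-perturbations change a section by less than $\delta$ in $C^{r+1}$. Fix an AH sequence $s$. Choose $R$ with $|j^{r+1}\sigma|\le R-1$ for all its $\gamma_0$-perturbations $\sigma$.

For subsets $T_k\subset S^a_k$, put
$$Z(T,\eta)=\{y\in\mathcal J^{r+1}:\ |y|\le R,\ \underline y\in T,\ \angle_a(y)\le\eta\}.$$
Call a sequence $\sigma$ *good for $T$* if, for some $\eta\in(0,1)$ and all large $k$, the graph of $j^{r+1}\sigma$ is at distance at least $\eta$ from $Z(T,\eta)$. This property persists under $\gamma$-perturbations for small enough $\gamma$.

For $\kappa>0$, let $S^b(\kappa)=\{q\in S^b:\operatorname{dist}(q,\partial S^b)>\kappa\}$.

**Lemma 4** (away from the boundary). *For each $\kappa>0$, the family $Z(S^b(\kappa),\eta)$ is small.*

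*Proof.* Work in the coordinates of §4 at $x\in\Lambda$. Consider the points $q\in S^b(\kappa)$ above $B(x,\rho_0)$ with $|q|\le R$. They are covered by boundedly many boxes
$$\{|z-z(q)|\le\rho_1,\ |v-v(q)|\le\rho_1\}$$
centred at such points, and intersected with the half-space if $X$ has boundary. Here $\rho_1$ is fixed so small that the equation $f$ of (S1) is defined on the doubled box.

Let $\tilde f$ be the convolution of $f$ in the variable $v$ with a fixed smooth radial probability density supported in $|v|\le\rho_1$. On the box, both $\tilde f$ and $\partial_v\tilde f$ are bounded in $C^2$.

The value $\tilde f(z,v)$ is an average of the means of $f$ over circles $v+e^{i\phi}w$. By the Cauchy–Pompeiu formula and (S1), each such mean is $f(z,v)+O(\varepsilon)$. So $\tilde f-f$ is $O(\varepsilon)$ in $C^0$ and bounded in $C^2$. By interpolation, it is $O(\varepsilon^{1/2})$ in $C^1$.

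For large $k$, then, $\tilde f$ satisfies hypothesis (a) of §3 on the product of the box with a large fixed ball in $v_{r+1}$. The constant $C_0$ is independent of $k$ and $\eta$.

At a point of $Z(S^b(\kappa),\eta)$ above the box, we have $f=0$ and $|\lambda\cdot D_\xi f|\le C\eta|\xi|$, for some unit $\lambda\in\mathbb R^{2p}$ and one of the two plane fields. Once $\varepsilon^{1/2}\le\eta$, this point lies in the set of Lemma 1 for $\tilde f$, with $C\eta$ in place of $\eta$. Apply Lemma 1 to each box and each of the two plane fields. $\blacksquare$

**Lemma 5** (near the boundary). *If a sequence $\sigma$ of $\gamma_0$-perturbations of $s$ is good for $S^1,\dots,S^{b-1}$, then it is good for $S^b\setminus S^b(\kappa)$ for some $\kappa>0$.*

*Proof.* Suppose not. Along a subsequence of $k$ there are then points $y_k$, with $q_k=\underline{y_k}\in S^b$, such that
$$\operatorname{dist}(y_k,j^{r+1}\sigma_k(X))\to0,\qquad\operatorname{dist}(q_k,\partial S^b)\to0,\qquad\angle_b(y_k)\to0.$$
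We pass to further subsequences freely.

Suppose that $a<b$, $p_k\in S^a$ and $\operatorname{dist}(p_k,q_k)\to0$. Transporting the top component of $y_k$ gives a lift $y_k'$ of $p_k$ with $\operatorname{dist}(y_k',y_k)\to0$. Since $\sigma$ is good for $S^a$,
$$\liminf\angle_a(y'_k)>0.\tag{6}$$

Choose $p_k\in\partial S^b$ with $\operatorname{dist}(p_k,q_k)\to0$, and apply (S3). Its second alternative is excluded by (6). So $p_k\in S^a\subset\partial S^b$ for some $a<b$.

If $\liminf\operatorname{dist}(q_k,\partial S^a)=0$, repeat this step with $\partial S^a$ in place of $\partial S^b$. The new stratum is still contained in the closed set $\partial S^b$. The index decreases each time, so we end with
$$p_k\in S^a\subset\partial S^b,\qquad\operatorname{dist}(p_k,q_k)\to0,\qquad\liminf\operatorname{dist}(p_k,\partial S^a)>0.$$

Now (S1) and (S2) apply at $p_k$ with uniform constants. Let $f_k$ be the local equations. For $\Pi=\Pi^0$ or $\Pi^1$, there are unit conormals $\theta_k$ to $S^b$ at $q_k$ whose restrictions to $\Pi(y_k)$ tend to zero. By (S2), their restrictions to $\ker df_k(q_k)$ also tend to zero. Hence
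$$\theta_k=\lambda_k\cdot df_k(q_k)+o(1)$$
with $\lambda_k$ bounded.

The covectors $\lambda_k\cdot df_k(p_k)$ are conormal to $S^a$. By the $C^2$ bound on $f_k$, their norms tend to $1$ and their restrictions to $\Pi(y'_k)$ tend to zero. This contradicts (6). $\blacksquare$

**Induction on the strata.** Start with $\sigma=s$. Suppose that after $b-1$ steps $\sigma$ is good for $S^1,\dots,S^{b-1}$. By Lemma 5, it is also good for some $S^b\setminus S^b(\kappa)$. Choose $\gamma\le\gamma_0/\ell$ so small that $\gamma$-perturbations preserve these properties. By Lemma 4 and Proposition 3, some $\gamma$-perturbation is also good for $S^b(\kappa)$, and hence for $S^b$.

After $\ell$ steps we have a $\gamma_0$-perturbation $\sigma$ of $s$ which is good for all strata, with a common constant $\eta_0$. It is AH and satisfies conclusion 1.

**Transversality.** Let $q\in S^a$ be joined to $j^r\sigma(x)$ by a path of length less than $\eta\le\eta_0$. Transport the top component of $j^{r+1}\sigma(x)$ along the path. This gives a point $y$ above $q$ at distance less than $\eta$ from $j^{r+1}\sigma(x)$. Since $\sigma$ is good,
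$$\angle(\Pi^1(y),T_qS^a)>\eta_0.$$
By (1), the tangent plane to the graph of $j^r\sigma$ at $x$ is within $C(\eta+\varepsilon)$ of the translate of $\Pi^1(y)$. Conclusion 2 follows for a small fixed $\eta$ and all large $k$.

**Uniformity in $s$.** Suppose that no pair $K,\eta$ works for all sequences with the given AH constants. Then there are $k_1<k_2<\cdots$ and sections $s_{k_j}$, obeying these constants, such that no $\gamma_0$-perturbation of $s_{k_j}$ has a $1/j$-transverse $r$-jet. Setting $s_k=0$ for the other $k$ gives an AH sequence that contradicts what we have just proved. This completes the proof of the theorem. $\blacksquare$
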